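\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\bw}{{\mathbf w}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Independence of Schubert conditions on rational curves in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The quantum cohomology ring of the flag manifold $\Fl(\C^n)$ records the
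rational curves of multidegree $d$ through three general Schubert cells, in
those degrees where such curves are finite in number.  In higher degrees the
curves form varieties of positive dimension, and the Euler characteristic takes
the place of the count.  The resulting numbers include the three-point
Gromov-Witten invariants of all partial flag manifolds, by the comparison
formula \cite{woodward}.  In degree zero they are the structure constants of the
Segre-MacPherson classes of Schubert cells \cite{amss, kzj, ssw}.

These numbers are usually studied one degree at a time.  The Gromov-Witten
invariants are computed by quantum Pieri and Giambelli formulas
\cite{fgp, cf, buch}.  They reduce to classical intersection numbers when one
condition is special \cite{buch} or the target is a Grassmannian \cite{bkt}.
Positive formulas for the classical numbers were found recently
\cite{spink.tewari, lam, hodges.yin}.  An individual number depends on the three
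conditions in a complicated way, and already the classical ones are
$\#\mathrm{P}$-complete \cite{hodges.yin}.

We show here that the three conditions decouple, to a high order, when all
degrees are considered together.  After multiplication by the Weyl denominator,
the generating series of the Euler characteristics becomes a Laurent polynomial
$P_{u,v,w}$ in the quantum parameters.  Our main result, Theorem~\ref{thm:main},
states that
\[ P_{u,v,w} \;\equiv\; \lambda \cdot \psi(u)\,\psi(v)\,\psi(w) \]
modulo terms that vanish to order $n-1$ at $q_1=\dots=q_{n-1}=1$.  Here $\psi$
is the leading eigenvector of an explicit matrix, and $\lambda$ is given by a
formula in $\psi$.  Thus, if the coefficients of $P_{u,v,w}$ are viewed as a
signed distribution on multidegrees, then each of its cumulants of order at most
$n-2$ is a constant plus a sum of three terms, one for each Schubert condition.
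This holds for all triples of permutations.  We give the mean in closed form,
and the covariance up to one constant depending on $n$.  For example, the mean
of $d_k$ is
\[ \frac{|u|_k+|v|_k+|w|_k}{n} + \frac{k(n-k)(n-3)}{2n} \,, \]
where $|w|_k$ is the codimension of the image in $\Gr(k,n)$ of the cell of $w$.

These results fall short of a positive rule for the Gromov-Witten invariants.
They are identities in which the invariants occur together with Euler
characteristics, and for large $n$ they do not isolate a single invariant.

Two ingredients of the proof are versions of known ideas.  The first is a
symmetry of $P_{u,v,w}$ under $S_n$.  It is the functional equation of an
Eisenstein series, and we prove it by the reduction to rank two used in
\cite{laumon, kapranov}.  Related rank two identities appear in
\cite{knutson, saffat}.  The second is a Monk formula for Euler characteristics.
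Its degree zero part is the Chevalley formula of \cite{su, amss}, and its
operators are of the kind that describe the quantum cohomology of the cotangent
bundle \cite{bmo, su}.  We prove both ingredients in the form we need.  The
factorization then comes from a rigidity property of polynomials of low degree.

Section~\ref{sec:cells} fixes notation for Schubert cells.  In
section~\ref{sec:euler} we define the polynomials $P_{u,v,w}$, state the
theorems, and deduce the formulas for the mean and covariance.
Section~\ref{sec:combin} proves the rigidity property, and
section~\ref{sec:tools} contains the rank two calculation and the Monk formula.
The theorems are proved in section~\ref{sec:proof}.

\section{Schubert cells in flag varieties}\label{sec:cells}

\subsection{Cells}\label{sec:celldef}

Let $n\ge 2$, let $X$ be the variety of full flags
$V_1\subset\dots\subset V_{n-1}\subset\C^n$, and set $\nu=\binom n2=\dim X$.  We
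write $t_{ij}\in S_n$ for a transposition, $s_i=t_{i,i+1}$, and $w_0$ for the
longest permutation.  A flag $F$ and a permutation $w$ define the Schubert cell
\[ \Omega^\circ_w(F)=\{V\in X \mid
   \dim(V_i\cap F_p)=\#\{j\le i : w(j)>n-p\}\ \text{for all } i,p\} \]
of codimension $\ell(w)$.  Its image in $\Gr(k,n)$ has codimension
$|w|_k=\sum_{i\le k}(w(i)-i)$.

Let $X'$ be the variety of flags with $V_i$ omitted.  The cells of $w$ and
$ws_i$ have the same image in $X'$, and their union is the preimage of this
image.  At a point of the image, $F$ induces a line in the plane
$V_{i+1}/V_{i-1}$.  If $w(i)>w(i+1)$, then the cell of $w$ consists of the flags
for which $V_i/V_{i-1}$ equals this line, and the cell of $ws_i$ consists of the
remaining flags.

We write $\chi$ for the topological Euler characteristic.  It is additive on
constructible sets, it can be computed fiber by fiber, and in the presence of a
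torus action only the fixed points contribute.  For a Deligne-Mumford stack,
$\chi$ denotes the Euler characteristic of the coarse space with each point
weighted by $1/|\operatorname{Aut}|$.

\subsection{Galleries}\label{sec:gallery}

Choose a reduced word $w_0w=s_{a_1}\cdots s_{a_r}$.  The Bott-Samelson variety
$Z_w(F)$ consists of the sequences of flags $F=V^0,V^1,\dots,V^r$ in which
$V^{p-1}$ and $V^p$ agree except possibly in dimension $a_p$.  It is smooth and
maps to $X$ by $V^r$.  The divisors $B_p=\{V^{p-1}=V^p\}$ have normal crossings,
and their complement maps isomorphically onto $\Omega^\circ_w(F)$.

Omitting the $p$th letter of the word gives $w_0wt_{ij}$ for some $i<j$.  This is
a bijection from the letters to the pairs $i<j$ with $w(i)<w(j)$, and we write
$B_{ij}=B_p$.  Let $H_k$ be the first Chern class of the dual of the
tautological bundle $\VV_k$.  By \cite{demazure} its pullback to $Z_w(F)$ is
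\begin{equation}\label{eqn:demazure}
  H_k=\sum_{i\le k<j,\ w(i)<w(j)} [B_{ij}] \,.
\end{equation}

Let $B_{ij}^\circ$ be the part of $B_{ij}$ that lies on no other $B_p$.  The
fiber of $B^\circ_{ij}\to X$ has Euler characteristic $1$ over
$\Omega^\circ_{wt_{ij}}(F)$ and $0$ elsewhere.  Indeed, the map is equivariant
for the stabilizer of $F$, and a maximal torus of this group has exactly one
fixed point in $B^\circ_{ij}$, which lies over the cell of $wt_{ij}$.

\section{Euler polynomials of flag varieties}\label{sec:euler}

\subsection{Gromov-Witten varieties}

Fix distinct points $z_1,z_2,z_3\in\P^1$ and flags $F^1,F^2,F^3$.  The
multidegree $d=(d_1,\dots,d_{n-1})$ of a map $f:\P^1\to X$ is given by
$d_k=\deg f^*H_k$, and we set $d_0=d_n=0$.  For $\bw=(w_1,w_2,w_3)\in S_n^3$, let
$M_d(\bw)$ be the variety of maps of multidegree $d$ with
$f(z_t)\in\Omega^\circ_{w_t}(F^t)$ for $t=1,2,3$.  Set $\ell(\bw)=\sum\ell(w_t)$.

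Let $h_1,\dots,h_n$ be variables.  Put $q_{ij}=e^{h_j-h_i}$ for $i<j$, and
$q_i=q_{i,i+1}$.  Let $\rho_i=\frac{n+1}2-i$ and $e^\rho=\exp(\sum\rho_ih_i)$.
The Weyl denominator $\Delta=e^\rho\prod_{i<j}(1-q_{ij})$ is antisymmetric in
$h$.  We define the {\em Euler polynomial\/} $P_\bw$ and its coefficients
$N_d(\bw)\in\Z$ by
\[ P_\bw=(-1)^{\nu+\ell(\bw)}\,\Delta\sum_d\chi(M_d(\bw))\,q^d
        =e^\rho\sum_d N_d(\bw)\,q^d \,. \]
Thus $P_\bw=\sum_d N_d(\bw)\exp(\sum m_ih_i)$, where $m_i=\rho_i+d_{i-1}-d_i$.

If the flags are general and $\ell(\bw)=\nu+2\sum d_k$, then $M_d(\bw)$ is finite
and the varieties of smaller multidegree are empty.  In this case $N_d(\bw)$ is
the Gromov-Witten invariant of the three Schubert classes.

For $\sigma\in S_n$ we write $\bw\sigma=(w_1\sigma,w_2\sigma,w_3\sigma)$ and
$h\sigma=(h_{\sigma(1)},\dots,h_{\sigma(n)})$.  The following definition is the
familiar congruence condition of equivariant cohomology \cite{gkm}.

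\begin{defn}
A function $f:S_n\to\Q[[h]]$ is {\em compatible\/} if $f(w)-f(wt_{ij})$ is
divisible by $h_i-h_j$ for all $w$ and all $i\ne j$.  A function on $S_n^3$ is
compatible if it is compatible in each argument.
\end{defn}

\begin{thm}\label{thm:sym}
For any three flags, each $P_\bw$ has only finitely many terms.  We have
$P_{\bw\sigma}(h\sigma)=P_\bw(h)$ for all $\sigma\in S_n$, and the function
$\bw\mapsto P_\bw$ is compatible.
\end{thm}

The proof shows that all exponents $m$ lie in the convex hull of the
permutations of $\rho$.  The Euler polynomials are therefore determined by
finitely many Euler characteristics, and they are constant on a dense open set of
triples of flags.  We call these triples general.

\subsection{The factorization theorem}\label{sec:main}

Let $\beta(\tau)=\tau/(1-e^{-\tau})$ be the Todd series.  Define an operator $C$
on functions $f:S_n\to\Q[[h]]$ by
\[ (Cf)(w)=\sum_{(i,j):\ w(i)<w(j)}\beta(h_i-h_j)\,f(wt_{ij}) \,, \]
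where the sum is over ordered pairs.  At $h=0$ this is the adjacency matrix
$C_0$ of a connected $\nu$-regular graph.  Hence $\nu$ is a simple eigenvalue of
$C_0$, and its eigenvectors are the constant functions.  By Hensel's lemma, $C$
has a unique eigenvector $\psi:S_n\to\Q[[h]]$ such that $\psi(w)|_{h=0}=1$ for
all $w$ and $\sum_w\psi(w)=n!$.  Set
\begin{equation}\label{eqn:lambda}
 \lambda=\frac{\Delta}{\sum_w(-1)^{\ell(w)}\psi(w)\,\cdot\,\sum_w\psi(w)\psi(w_0w)} \,.
\end{equation}

\begin{thm}[Factorization]\label{thm:main}
The quotient $\lambda$ is an invertible element of $\Q[[h]]$.  For general flags
and all $u,v,w\in S_n$ we have
\[ P_{u,v,w}\equiv\lambda\,\psi(u)\,\psi(v)\,\psi(w)
   \pmod{(h_1,\dots,h_n)^{n-1}} \,. \]
\end{thm}

The theorem evaluates $\sum_d N_d(\bw)\,p(d)$ for every triple $\bw$ and every
polynomial $p$ of degree at most $n-2$.

The operator $C$ is unchanged when $w$ and $h$ are replaced by $w\sigma$ and
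$h\sigma$.  By uniqueness,
\begin{equation}\label{eqn:equiv}
  \psi(w\sigma)(h\sigma)=\psi(w)(h) \,.
\end{equation}
Taking $\sigma=t_{ij}$ and $h_i=h_j$ shows that $\psi$ is compatible.  It also
follows that $\lambda$ is symmetric in $h$.  Both $\psi$ and $\lambda$ depend
only on the differences $h_i-h_j$.

\subsection{Mean and covariance}

Assume that the flags are general.  The constant term of Theorem~\ref{thm:main}
gives $\sum_dN_d(\bw)=K$, where $K=\lambda(0)\neq0$.  We take means and
covariances with respect to the weights $N_d(\bw)/K$.

\begin{cor}\label{cor:moments}
{\rm(a)} If $n\ge3$, then the mean of $m_i$ is $\frac1n\sum_t\rho_{w_t(i)}$.
Equivalently,
\[ \frac1K\sum_d N_d(\bw)\,d_k=
   \frac{|w_1|_k+|w_2|_k+|w_3|_k}{n}+\frac{k(n-k)(n-3)}{2n} \,. \]
{\rm(b)} If $n\ge4$, then there is a constant $c_n$ such that, for all $\bw$ and
$i\neq j$, the covariance of $m_i$ and $m_j$ is
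\[ c_n+\sum_{t=1}^3\frac{\delta_t(n-\delta_t)}{2n^2(n-1)} \,,
   \qquad\text{where } \delta_t=|w_t(i)-w_t(j)| \,. \]
\end{cor}

\begin{proof}
The mean and covariance are the first and second derivatives of
$\log(P_\bw/K)$ at $h=0$.  By Theorem~\ref{thm:main} it suffices to expand
$\phi=\log\psi=\phi_1+\phi_2+\cdots$ in homogeneous parts.  For a pair with
$w(i)<w(j)$, write $\tau=h_i-h_j$ and $\delta=w(j)-w(i)$.  The eigenvector
equation says that the sum
\[ \sum\,(1+\tau/2+\tau^2/12+\cdots)\,\exp\bigl(\phi(wt_{ij})-\phi(w)\bigr) \]
over these pairs is independent of $w$.  We write $\sim$ for equality up to a
term independent of $w$.

In degree one we get $(C_0-\nu)\phi_1\sim-\sum\tau/2=-\sum_i\rho_{w(i)}h_i$.  The
operator $C_0-\nu$ multiplies the function $w\mapsto\rho_{w(i)}$ by $-n$, so
\[ \phi_1\sim\frac1n\sum_i\rho_{w(i)}h_i \,. \]
Hence $\phi_1(wt_{ij})-\phi_1(w)=-\delta\tau/n$, and in degree two we get
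\[ (C_0-\nu)\phi_2\sim\frac1{2n^2}\sum\delta(n-\delta)\tau^2 \,. \]
Fix $i\ne j$ and let $g(w)=\delta(n-\delta)$ with $\delta=|w(i)-w(j)|$.  The sum
$\sum_a|a-b|\,(n-|a-b|)$ over $1\le a\le n$ is the same for all $1\le b\le n$,
which gives $(C_0-\nu)g\sim-2(n-1)g$.  Therefore
\[ \phi_2\sim-\frac1{4n^2(n-1)}\sum\delta(n-\delta)\tau^2 \,. \]
By (\ref{eqn:equiv}), the omitted terms of $\phi_1$ and $\phi_2$ are symmetric
functions of the differences $h_i-h_j$, and so is $\log(\lambda/K)$.  Such a
function has no linear part, and its quadratic part is a multiple of
$\sum_{i<j}(h_i-h_j)^2$.  This proves (b) and the first statement of (a).  The
second follows from $d_k=\sum_{i\le k}(\rho_i-m_i)$ and
$\sum_{i\le k}\rho_{w(i)}=k(n-k)/2-|w|_k$.
\end{proof}

\begin{example}
Let $n=3$.  The possible exponents $m$ are $0$ and the six permutations of
$\rho$.  By Theorem~\ref{thm:sym} the six outer coefficients of $P_\bw$ are the
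classical numbers $N_0(\bw\sigma)$.  Let $1$ denote the identity permutation.
Three general open cells meet in a variety of Euler characteristic $-3$, as one
sees by projecting to $\P^2$, while $M_0(\sigma,\sigma,\sigma)$ is empty for
$\sigma\ne1$.  Corollary~\ref{cor:moments}(a) then gives $K=3$.  The central
coefficient of every $P_\bw$ is now determined by classical numbers.  For example,
\[ P_{w_0,w_0,s_1}=e^\rho\,(q_1q_2+q_1^2q_2+q_1^2q_2^2) \,. \]
The first coefficient is a Gromov-Witten invariant, and the mean multidegree is
$(5/3,4/3)$, as predicted.  In the same way we find
\[ P_{1,1,1}=3e^\rho,\qquad P_{s_1,1,1}=P_{1,s_1,1}=(2+q_1)e^\rho,\qquad
   P_{s_1,s_1,1}=(1+2q_1)e^\rho \,. \]
Since $3(1+2q_1)-(2+q_1)^2=-(1-q_1)^2$, the exponent $n-1$ in
Theorem~\ref{thm:main} cannot be increased for $n=3$.
\end{example}

\section{Combinatorics of compatible functions}\label{sec:combin}

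In low degree, any one of the congruences that define compatibility follows
from the others.

\begin{lemma}\label{lemma:missing}
Let $f:S_n\to\Q[h]$ take values that are homogeneous of degree $k\le n-3$.
Suppose that $h_i-h_j$ divides $f(w)-f(wt_{ij})$ for all $w$ and all pairs
$\{i,j\}$ except possibly one.  Then $f$ is compatible.
\end{lemma}

\begin{proof}
After relabeling we may assume that the exceptional pair is $\{1,2\}$.  Fix
$u\in S_n$ and define
\[ \gamma(w)=\prod_{2\le i<j\le n}\bigl(h_{w^{-1}u(j)}-h_i\bigr) \,. \]
This function is compatible, and it has degree $\binom{n-1}2$.  By pairing $w$
with $wt_{ij}$, we see that the sum
$S=\sum_w(-1)^{\ell(w)}\gamma(w)f(w)$ is divisible by $h_i-h_j$ for all
$\nu-1$ pairs other than $\{1,2\}$.  Its degree is at most
$\binom{n-1}2+n-3=\nu-2$, so $S=0$.

Now set $h_1=h_2$.  Then $\gamma(w)$ vanishes unless $w^{-1}u(j)\ge j$ for all
$j\ge3$, that is, unless $w=u$ or $w=ut_{12}$.  At these two permutations it takes
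the same non-zero value.  The equation $S=0$ therefore says that $f(u)$ and
$f(ut_{12})$ agree when $h_1=h_2$.
\end{proof}

For a compatible function $f$ we define the Gaudin operators
\[ (G_if)(w)=\sum_{j\ne i}\frac{f(w)-f(wt_{ij})}{h_i-h_j} \,. \]
They satisfy $\sum_ih_iG_i=\nu-C_0$.  The function $G_if$ need not be compatible.
When an operator acts on the $t$th argument of a function on $S_n^3$, we mark it
with a superscript $(t)$.  Operators with different superscripts commute.

\begin{lemma}\label{lemma:rigid}
Let $R:S_n^3\to\Q[h]$ be a compatible function whose values are homogeneous of
degree $k\le n-2$.  Suppose that $G_i^{(1)}R=G_i^{(2)}R=G_i^{(3)}R$ for all $i$.
Then $R(\bw)$ is independent of $\bw$.
\end{lemma}

\begin{proof}
We use induction on $k$.  If $k=0$, then compatibility alone gives the result.
Let $k\ge1$, and let $A_i$ be the common value of the $G_i^{(t)}R$.  Its values
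are homogeneous polynomials of degree $k-1\le n-3$.

We claim that $A_i$ satisfies the hypotheses of the lemma.  To check
compatibility in one argument, write $A_i=G_i^{(t)}R$, where $t$ is a different
argument.  This expresses $A_i$ as a sum of functions, each of which is obtained
from a function compatible in the chosen argument by an exact division by some
$h_i-h_j$.  Such a division preserves the congruences for all pairs other than
$\{i,j\}$, and Lemma~\ref{lemma:missing} supplies the last one.  Next, writing
$A_i=G_i^{(3)}R$ shows that $G_j^{(1)}A_i=G_j^{(2)}A_i$, and writing
$A_i=G_i^{(1)}R$ shows that $G_j^{(2)}A_i=G_j^{(3)}A_i$.

By induction each $A_i$ is independent of $\bw$, and hence so is
$(\nu-C_0^{(t)})R=\sum h_iA_i$.  The sum of the left side over $w_t$ is zero, so
$(\nu-C_0^{(t)})R=0$.  This means that $R$ does not depend on $w_t$.
\end{proof}

\section{Geometric tools}\label{sec:tools}

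\subsection{Bundles of rank two}

Let $\BB$ be a vector bundle of rank two and degree $b$ on $\P^1$, with a line
$l_t$ in its fiber at each point $z_t$.  For $\epsilon\subset\{1,2,3\}$, let
$L_k(\epsilon)$ be the variety of line subbundles of degree $k$ whose fiber at
$z_t$ equals $l_t$ exactly when $t\in\epsilon$.  Define a Laurent series in
$y^{-1}$ by
\[ p_\epsilon(y)=(-1)^{|\epsilon|}\,(y-y^{-1})\sum_k\chi(L_k(\epsilon))\,y^{2k-b} \,. \]

For $a\in\{0,1,2\}^3$, let $\BB_a\subset\BB$ be the subsheaf of sections whose
value at $z_t$ lies in $l_t$ if $a_t=1$ and is zero if $a_t=2$.  It has degree
$b-\sum a_t$.  Write $\BB_a\cong\OO(r)\oplus\OO(r-c)$ with $c\ge0$.  Changing
$a_t$ from $0$ to $2$ twists $\BB_a$ by a line bundle.  So $c$ depends only on the
set $A=\{t:a_t=1\}$, and we denote it by $c(A)$.

\begin{lemma}\label{lemma:ranktwo}
The series $p_\epsilon$ is a Laurent polynomial determined by $\epsilon$ and the
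numbers $c(A)$.  Replacing $\epsilon$ by its complement replaces $y$ by $y^{-1}$.
The value $p_\epsilon(1)$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
We identify subsets of $\{1,2,3\}$ with their indicator vectors.  Let $U_k$ be the
variety of maps $\OO(k)\to\BB$, up to scalars, that are non-zero at each $z_t$
and land in $l_t$ exactly for $t\in\epsilon$.  Inclusion and exclusion gives
\[ \chi(U_k)=\sum_{J\subset\{1,2,3\}}(-1)^{|J|}\,h^0(\BB_{\epsilon+J}(-k)) \,. \]
A point of $U_k$ is the same as a point of $L_{k+j}(\epsilon)$, for some $j\ge0$,
together with an effective divisor of degree $j$ on
$\P^1\smallsetminus\{z_1,z_2,z_3\}$.  This curve has Euler characteristic $-1$, so
\[ \sum_k\chi(U_k)\,y^{2k}=(1-y^{-2})\sum_k\chi(L_k(\epsilon))\,y^{2k} \,. \]
We also have
\[ \sum_k h^0(\BB_a(-k))\,y^{2k-\deg\BB_a}=\frac{y^c+y^{-c}}{(1-y^{-2})^2} \,. \]
Combine these three identities, and let $A$ be the symmetric difference of
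$\epsilon$ and $J$.  The result is
\begin{equation}\label{eqn:ranktwo}
 (y-y^{-1})^2\,p_\epsilon(y)=
 \sum_{A\subset\{1,2,3\}}(-1)^{|A|}\,y^{\eta(A)}\bigl(y^{c(A)}+y^{-c(A)}\bigr) \,,
\end{equation}
where $\eta(A)=\sum_{t\notin A}\eta_t$, with $\eta_t=-1$ for $t\in\epsilon$ and
$\eta_t=1$ otherwise.

The alternating sums of $1$, $\eta(A)$, and $\eta(A)^2$ vanish, because these are
polynomials of degree at most two in the three coordinates of $A$.  For
$y=e^\tau$ the right side of (\ref{eqn:ranktwo}) is therefore
$\tau^2\sum_A(-1)^{|A|}c(A)^2+O(\tau^3)$.  All of its exponents are congruent to
$b+1$ modulo $2$, so it also has a double zero at $y=-1$.  It follows that
$p_\epsilon$ is a Laurent polynomial and that
$p_\epsilon(1)=\frac14\sum_A(-1)^{|A|}c(A)^2$.  Finally, passing to the complement
of $\epsilon$ changes the sign of $\eta$.
\end{proof}

\subsection{A Monk formula}

We will use the logarithmic Gauss-Bonnet formula for orbifolds (see for example
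\cite[\S2]{cmz}).  It states that, if $\ZZ$ is a smooth proper Deligne-Mumford
stack of dimension $r$ and $B$ is a normal crossing divisor, then
$\int c_r(T_\ZZ(-\log B))=\chi(\ZZ\smallsetminus B)$.  For a component $D$ of $B$,
let $D^\circ$ be the set of its points at which $B$ is smooth.

\begin{lemma}\label{lemma:gb}
If a combination $\sum m_D[D]$ of components of $B$ is zero in $H^2(\ZZ;\Q)$, then
$\sum m_D\,\chi(D^\circ)=0$.
\end{lemma}

\begin{proof}
On the normalization of $D$, the bundle $T_\ZZ(-\log B)$ is an extension of the
logarithmic tangent bundle of this normalization by a trivial line bundle.  Hence
$\int_Dc_{r-1}(T_\ZZ(-\log B))=\chi(D^\circ)$.
\end{proof}

Define operators $D_i$ on functions on $S_n$ by
\[ (D_if)(w)=\frac12\sum_{j\ne i}
   \Bigl(\coth\frac{h_i-h_j}2+\sgn\bigl(w(j)-w(i)\bigr)\Bigr)f(wt_{ij}) \,. \]
The coefficients are antisymmetric in $i$ and $j$, and we have $C=\sum_ih_iD_i$.

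\begin{prop}\label{prop:monk}
For general flags, $D_i^{(1)}P=D_i^{(2)}P=D_i^{(3)}P$ for all $i$.
\end{prop}

\begin{proof}
Fix $\bw$, $d$, and $k$.  The stack $\MM=\overline{\MM}_{0,3}(X,d)$ of stable maps
is smooth and proper, and its boundary has normal crossings \cite{fp}.  For a
multidegree $d'\ne0$, let $T_{t,d'}$ be the boundary divisor whose general point
has a tail of multidegree $d'$ carrying the $t$th marked point and no other.  The
class
\begin{equation}\label{eqn:lp}
 \operatorname{ev}_t^*H_k+\sum_{d'}d'_k\,[T_{t,d'}]
\end{equation}
does not depend on $t$ \cite{lee.pand}.  Indeed, the universal curve maps to
$\P^1\times\MM$ by contracting all tails with at most one marked point.  Add to
the pullback of $H_k$ each divisor of such tails, multiplied by its
$H_k$-degree.  The resulting line bundle has degree zero on every contracted
component, so it descends to $\P^1\times\MM$.  Its restriction to
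$\{z_t\}\times\MM$ is (\ref{eqn:lp}).

Let $\ZZ=\MM\times_{X^3}\prod_tZ_{w_t}(F^t)$.  By Kleiman's theorem \cite{kleiman},
applied to all strata, we can choose the flags so that, for every $d$ and $\bw$,
the stack $\ZZ$ is smooth and the boundary divisors of the four factors have
normal crossings on it.  By (\ref{eqn:demazure}), the pullback of
(\ref{eqn:lp}) to $\ZZ$ is a combination of these divisors.  We compute the Euler
characteristics of their open parts.  Write $\bw^{t,ij}$ for the triple obtained
from $\bw$ by replacing $w_t$ with $w_tt_{ij}$.

By \S\ref{sec:gallery}, the divisor $B_{ij}$ of the factor $Z_{w_t}(F^t)$
contributes $\chi(M_d(\bw^{t,ij}))$.

A point in the open part of the preimage of $T_{t,d'}$ consists of a map $f$ of
multidegree $d-d'$ that satisfies the other two cell conditions, together with an
irreducible two-pointed stable map of multidegree $d'$ that joins $V=f(z_t)$ to a
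point of $\Omega^\circ_{w_t}(F^t)$.  The Euler characteristic of the space of these
tails depends only on the cell $\Omega^\circ_v(F^t)$ that contains $V$.  So we may
assume that $V$ is fixed by a maximal torus stabilizing $F^t$, and count the
fixed tails.  A fixed tail is an $r$-fold cover of the invariant curve that joins
the fixed points $v$ and $vt_{ij}$, for some $i<j$, totally ramified at its two
marked points.  It has $r$ automorphisms, and $q^{d'}=q_{ij}^r$.  Moreover $d'_k=r$
if $i\le k<j$, and $d'_k=0$ otherwise.  The coefficient $d'_k$ in (\ref{eqn:lp})
thus cancels the weight $1/r$.

Now apply Lemma~\ref{lemma:gb} and sum over $d$.  With
$E(\bw)=\sum_d\chi(M_d(\bw))q^d$, we find that
\[ \sum_{i\le k<j}\Bigl(\mathbf 1_{w_t(i)<w_t(j)}+\frac{q_{ij}}{1-q_{ij}}\Bigr)
   E(\bw^{t,ij}) \]
is independent of $t$.  Multiply by $-(-1)^{\nu+\ell(\bw)}\Delta$.  Since
$q_{ij}/(1-q_{ij})=\frac12\bigl(\coth\frac{h_i-h_j}2-1\bigr)$, the product is the
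value of $(D_1^{(t)}+\dots+D_k^{(t)})P$ at $\bw$.  The proposition follows by
taking differences in $k$ and using $\sum_iD_i=0$.
\end{proof}

This is an identity of power series in $q$.  By Theorem~\ref{thm:sym}, whose proof
does not use it, it is also an identity of rational functions, and we may expand
it at $h=0$.

\section{Proof of the factorization theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Fix $i$, set $y=e^{(h_i-h_{i+1})/2}$, and let $X'$ be as in \S\ref{sec:celldef}.
Consider the eight triples obtained from a given one by multiplying some of its
entries on the right by $s_i$.  They are distinguished by the sets
$\epsilon=\{t:w_t(i)>w_t(i+1)\}$, and $\ell(\bw)-|\epsilon|$ is the same for all of
them.

Fix the degrees $d_k$ for $k\ne i$.  Let $M'$ be the variety of maps $\P^1\to X'$
with these degrees that send each $z_t$ to the image of
$\Omega^\circ_{w_t}(F^t)$.  This variety is the same for all eight triples.  A point
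of $M'$ determines the bundle $\BB=\VV_{i+1}/\VV_{i-1}$ on $\P^1$, of degree
$b=d_{i-1}-d_{i+1}$, and three lines $l_t$.  The fiber of $M_d(\bw)\to M'$ over
this point is $L_{d_{i-1}-d_i}(\epsilon)$.  The numbers $c(A)$ are constant on the
members $M'_\alpha$ of a finite partition of $M'$ into constructible sets.  The
maps with the given degrees $d_k$ therefore contribute
\begin{equation}\label{eqn:block}
 \pm\,\frac{\Delta}{y-y^{-1}}\,
 \exp\Bigl(\frac b2(h_i+h_{i+1})+\sum_{j\ne i,i+1}(d_{j-1}-d_j)h_j\Bigr)
 \sum_\alpha\chi(M'_\alpha)\,p_{\epsilon,\alpha}(y)
\end{equation}
to $P_\bw$.  Everything before the sum over $\alpha$ is independent of $\epsilon$
and symmetric in $h_i$ and $h_{i+1}$.  When the exponents $m_j$ for $j\ne i,i+1$ are
fixed, only finitely many of the expressions (\ref{eqn:block}) contribute.

Lemma~\ref{lemma:ranktwo} now gives $P_{\bw s_i}(hs_i)=P_\bw(h)$, coefficient by
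coefficient, and the same identity follows for every $\sigma\in S_n$.  Every
exponent $m$ of every $P_\bw$ has sum zero and satisfies
$m_1+\dots+m_k\le\rho_1+\dots+\rho_k$ for all $k$.  By the symmetry, so do all
permutations of $m$.  Hence $m$ lies in the convex hull of the permutations of
$\rho$, and $P_\bw$ has finitely many terms.

By the last statement of Lemma~\ref{lemma:ranktwo}, the eight polynomials agree
when $h_i=h_{i+1}$.  This proves the congruences for $t_{i,i+1}$.  The symmetry
transports them to all transpositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu$ is a simple eigenvalue of $C_0$, the spectral projection $\Pi$ onto
the line spanned by $\psi$ is a polynomial in $C$ with coefficients in $\Q[[h]]$.
At $h=0$ it is the operator that averages over $S_n$.  The transpose of $C$ is
conjugate to $C$ by the permutation $w\mapsto w_0w$, so
\begin{equation}\label{eqn:proj}
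 \Pi f=\frac{\sum_w\psi(w_0w)f(w)}{\sum_w\psi(w_0w)\psi(w)}\;\psi \,.
\end{equation}

Proposition~\ref{prop:monk} gives $C^{(1)}P=C^{(2)}P=C^{(3)}P$.  These three
operators commute, so the same equalities hold for any polynomial in $C$.  Set
\[ P^0=\Pi^{(1)}P=\Pi^{(2)}P=\Pi^{(3)}P \,. \]
This function is proportional to $\psi$ in each argument.  Hence
$P^0_{u,v,w}=\mu\,\psi(u)\psi(v)\psi(w)$ for some $\mu\in\Q[[h]]$.

Let $R=P-P^0$.  Writing $R=(1-\Pi^{(3)})P$ shows that $R$ is compatible in the first
two arguments and that $D_i^{(1)}R=D_i^{(2)}R$.  The same argument applies to the
other pairs of arguments.  Suppose that $R\ne0$, and let $R_k$ be its non-zero
homogeneous part of lowest degree $k$.  Then $R_k$ is compatible.  The coefficient
of $f(wt_{ij})$ in $(D_if)(w)$ is $1/(h_i-h_j)$ plus a power series.  Comparing terms
of degree $k-1$ therefore gives
\[ G_i^{(1)}R_k=G_i^{(2)}R_k=G_i^{(3)}R_k \,. \]
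If $k\le n-2$, then $R_k$ is independent of $\bw$ by Lemma~\ref{lemma:rigid}.  But
$\Pi^{(1)}R=0$, so the average of $R_k$ over its first argument is zero.  This
forces $R_k=0$, a contradiction.  We conclude that $P\equiv P^0$ modulo
$(h_1,\dots,h_n)^{n-1}$.

It remains to identify $\mu$.  The union over $w$ of the varieties $M_d(u,v,w)$ is
the variety of maps with conditions at $z_1$ and $z_2$ only.  If $d\ne0$, the
automorphisms of $\P^1$ that fix these two points act on it without fixed
points, so its Euler characteristic is zero.  If $d=0$, it is
$\Omega^\circ_u(F^1)\cap\Omega^\circ_v(F^2)$.  The torus that stabilizes $F^1$ and
$F^2$ has one fixed point in this intersection if $v=w_0u$, and none otherwise.
Therefore
\[ \sum_w(-1)^{\ell(w)}P_{u,v,w}=\Delta\cdot\mathbf 1_{v=w_0u} \,. \]
Applying $\Pi$ in the argument $u$ and using (\ref{eqn:proj}), we obtain
\[ \mu\,\sum_w(-1)^{\ell(w)}\psi(w)\,\cdot\,\sum_w\psi(w)\psi(w_0w)=\Delta \,. \]
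So the denominator in (\ref{eqn:lambda}) is non-zero, and $\mu=\lambda$.  Since
$\psi$ is compatible, the alternating sum is divisible by $\prod_{i<j}(h_i-h_j)$, and
hence by $\Delta$.  Cancelling $\Delta$ shows that $\lambda$ is invertible.
\end{proof}

\end{document}
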